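\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem*{thmA}{Theorem A}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\hS}{\widehat\Sigma}
\newcommand{\hmu}{\widehat\mu}

\title{\bf A short proof of the minimax rate for a functional of\\ high-dimensional mean and covariance matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fan, Weng and Zhou found the minimax rate for estimating $\mu^T\Sigma^{-1}\mu$ when $\Sigma^{-1}\mu$ is sparse, and showed that a de-biased $\ell_1$-regularized estimator attains it. We give a short proof of their upper and lower bounds. The only results we quote are the scalar inequalities of Hoeffding and Bernstein. The upper bound rests on one deterministic inequality and a union bound over finitely many integer vectors. The lower bounds come from a shear that embeds the Gaussian sequence model in the problem. The argument also removes the remainder terms and several scaling conditions. We further show that the original lower bounds must exclude one corner case, sparsity one with unbounded signal strength.
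\end{abstract}

\section{Introduction}

For a random vector with mean $\mu$ and covariance matrix $\Sigma$, the number $\theta=\mu^T\Sigma^{-1}\mu$ is the largest squared signal-to-noise ratio of a linear combination of the coordinates. The best combination is $\alpha=\Sigma^{-1}\mu$. In portfolio allocation these are the squared maximal Sharpe ratio and the direction of the optimal portfolio. In linear discriminant analysis, with $\mu$ the difference of the class means, they are the squared Mahalanobis distance and Fisher's direction.

When $\Sigma$ is a known multiple of the identity, estimating $\theta$ is a quadratic functional problem, solved over sparsity classes by \citet{cct17}. Functionals of sparse covariance matrices were studied by \citet{frw15}. \citet{fwz19}, henceforth FWZ, allowed both $\mu$ and $\Sigma$ to be unknown and required sparsity of $\alpha$ alone. For $n$ observations in dimension $p$, sparsity $s$ polynomially smaller than $\sqrt p$, and signal strength of order one, their main result is that the minimax rate is $n^{-1/2}+s\log p/n$.

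The central step in their upper bound is a uniform lower bound on the sample covariance matrix, obtained from the matrix deviation inequality and a slicing argument. The exceptional events are then handled by a separate second moment calculation. A more elementary route to such uniform bounds is due to \citet{o16} and \citet{lm17}. These authors first control all sparse vectors, by PAC-Bayesian and VC arguments respectively, and then pass to arbitrary vectors by Maurey's empirical method \citep{p81}. The lower bounds of FWZ are proved in nine cases. They use a chi-squared calculation for mixtures of covariance matrices, a packing lemma and Fano's inequality.

We reprove the result, for the same estimator and parameter space, by means of three observations. First, Maurey's random vector takes finitely many values, and it suffices to control the sample covariance at those values. No uniform bound over sparse vectors is needed, and hence no net, chaining, symmetrization or slicing. Second, the errors of the estimators of $\alpha$ and $\theta$ are governed by one chain of inequalities that holds for every sample. Third, a shear of a spherical Gaussian vector turns the problem into the sequence model with the correct noise level, at every signal strength.

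Section \ref{sec:pre} fixes the model. Section \ref{sec:main} states the results and compares them with those of FWZ, and Section \ref{sec:proofs} contains the proofs. We do not revisit the further results of FWZ on naive plug-in estimators, robust inputs, approximate sparsity or the dense regime.

\medskip\noindent\textbf{Notation.} We write $\|u\|_q$ for the $\ell_q$ norm, $\|u\|_0$ for the number of nonzero entries, and $\|u\|_\Sigma=(u^T\Sigma u)^{1/2}$. The standard basis vectors are $e_j$. The symbols $\wedge$ and $\vee$ denote minimum and maximum, and $x_+=x\vee0$. Unless stated otherwise, the positive constants $c,C$ and those implicit in $\lesssim,\gtrsim,\asymp$ depend only on the numbers $\nu,c_L,c_U$ introduced below.

\section{Preliminaries}\label{sec:pre}

We observe independent copies $x_1,\dots,x_n$ of $x=\mu+\Sigma^{1/2}y\in\RR^p$, $p\ge2$, where $y$ is centered, has identity covariance, and satisfies
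\begin{equation}\label{subg}
\PP(|u^Ty|\ge z)\le2e^{-z^2/\nu^2}\qquad(z\ge0,\ \|u\|_2=1).
\end{equation}
Gaussian laws satisfy \eqref{subg} when $\nu\ge\sqrt2$. As in FWZ, they are taken to belong to the model, and the lower bounds use no other laws. Fix $0<c_L<c_U$. For an integer $1\le s\le p$ and $\tau>0$, the parameter space is
\[
\cH(s,\tau)=\Big\{(\mu,\Sigma):\ \|\alpha\|_0\le s,\ \ \theta\le\tau,\ \ c_L\le\lambda_{\min}(\Sigma)\le\max_j\Sigma_{jj}\le c_U\Big\}.
\]
The largest eigenvalue of $\Sigma$ may grow with $p$. On this space $c_L\|\alpha\|_2^2\le\|\alpha\|_\Sigma^2=\theta\le\tau$. The two minimax risks are
\[
R_\alpha=\inf_{\hat\alpha}\sup_{\cH(s,\tau)}\EE\|\hat\alpha-\alpha\|_2^2,\qquad
R_\theta=\inf_{\hat\theta}\sup_{\cH(s,\tau)}\EE|\hat\theta-\theta|.
\]

\section{Minimax estimation of the functional}\label{sec:main}

\subsection{Optimal rates under exact sparsity}

Let $\hmu=n^{-1}\sum_ix_i$ and $\hS=n^{-1}\sum_i(x_i-\hmu)(x_i-\hmu)^T$. The estimators of FWZ are
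\begin{equation}\label{est}
\tilde\alpha\in\operatorname*{argmin}_{\|\beta\|_2\le\gamma}\Big\{\tfrac12\beta^T\hS\beta-\beta^T\hmu+\lambda\|\beta\|_1\Big\},\qquad
\tilde\theta=2\hmu^T\tilde\alpha-\tilde\alpha^T\hS\tilde\alpha .
\end{equation}

\begin{thm}\label{upper}
There is a constant $t_0=t_0(\nu,c_U)$ with the following property. Suppose $\log p\le n$, and take $\lambda=t\nu\sqrt{(1+\tau)\log p/n}$ with $t\ge t_0$, and $\gamma=2\sqrt{\tau/c_L}$. Then
\begin{align*}
\sup_{\cH(s,\tau)}\EE\|\tilde\alpha-\alpha\|_2^2&\lesssim\frac{t^2(1+\tau)s\log p}{n},\\
\sup_{\cH(s,\tau)}\EE|\tilde\theta-\theta|&\lesssim\frac{t^2(1+\tau)s\log p}{n}+\frac{\tau+\sqrt\tau}{\sqrt n}.
\end{align*}
\end{thm}

The lower bounds require no condition on the sample size.

\begin{thm}\label{lower}
Suppose $s\ge2$ or $\tau\le1$.
\begin{itemize}
\item[(a)] If $p\ge2s$, then $\displaystyle R_\alpha\gtrsim\tau\wedge\frac{(1+\tau)s\log(p/s)}{n}$.
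\item[(b)] For all $p\ge s$, $\displaystyle R_\theta\gtrsim\Big[\tau\wedge\frac{\tau+\sqrt\tau}{\sqrt n}\Big]+\Big[\tau\wedge\frac{(1+\tau)s\log(1+p/s^2)}{n}\Big]$.
\end{itemize}
\end{thm}

These statements give Theorems 1 and 2 of FWZ as follows.
\begin{itemize}
\item[(1)] \emph{Upper bounds.} FWZ assume $s\log p/n<\tilde c<1$ and $t>1\vee(2/c_2)$, and their bounds carry additional remainder terms involving powers of $p$. Their theorem follows from Theorem \ref{upper} with $c_2=2/t_0$.
\item[(2)] \emph{Lower bounds.} Part (a) is their bound without its sample size condition. In part (b), their second term is a constant times
\begin{equation}\label{theirs}
\Big[\tau\wedge\frac{(1+\tau)s\log p}{n}\Big]\,c_0\exp\big(-e^{2s^2p^{c_6c_0-1}}\big),\qquad c_0\in[0,1]\text{ arbitrary}.
\end{equation}
Take $c_6=1$ and put $z=s^2p^{c_0-1}$. By concavity of the logarithm,
\begin{equation}\label{logs}
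\log\Big(1+\frac p{s^2}\Big)=\log\Big(1+\frac{p^{c_0}}z\Big)\ge\frac{\log(1+p^{c_0})}{1+z}\ge c_0\exp(-e^{2z})\log p .
\end{equation}
Since $c_0\exp(-e^{2z})\le1$, our second term dominates \eqref{theirs}. FWZ do not state the hypothesis ``$s\ge2$ or $\tau\le1$''. Section \ref{sec:one} shows that their theorem fails if it is dropped.
\end{itemize}

The two theorems determine the rates.

\begin{cor}\label{rate}
Suppose $s\log p\le n$, and $s\ge2$ or $\tau\le1$. Fix $K>0$, $\delta\in(0,1]$ and $t\ge t_0$, and let the implicit constants depend on them.
\begin{itemize}
\item[(a)] If $s\le(p/2)\wedge Kp^{1-\delta}$, then $\displaystyle R_\alpha\asymp\tau\wedge\frac{(1+\tau)s\log p}n$.
\item[(b)] If $s^2\le Kp^{1-\delta}$, then $\displaystyle R_\theta\asymp\Big[\tau\wedge\frac{\tau+\sqrt\tau}{\sqrt n}\Big]+\Big[\tau\wedge\frac{(1+\tau)s\log p}n\Big]$.
\end{itemize}
These rates are attained by $\tilde\alpha$ and $\tilde\theta$ if $\tau\gtrsim s\log p/n$, and by zero if $\tau\lesssim s\log p/n$.
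\end{cor}

Indeed, under these sparsity conditions the logarithms in Theorem \ref{lower} are of order $\log p$. For (b) this is \eqref{logs} with $c_0=\delta$. If $\tau\gtrsim s\log p/n$, each term in Theorem \ref{upper} is $\lesssim\tau$, so the bounds match. If $\tau\lesssim s\log p/n$, the lower bounds are of order $\tau$, and the zero estimators have risks at most $\tau/c_L$ and $\tau$.

\medskip\noindent\textbf{Remark 1.} Corollary 1 of FWZ assumes that $s\log p/n$ tends to zero no faster than a power of $1/p$, in order to absorb their remainder terms. This assumption is not needed here. It forces $p\to\infty$, so our condition $s\le p/2$ holds eventually in their setting.

\medskip\noindent\textbf{Remark 2.} The proof of Theorem \ref{upper} uses several known ideas. Identity \eqref{maurey} is the one behind Lemma 5.1 of \citet{o16} and Section 2 of \citet{lm17}. Counting the values of Maurey's vector is the classical way to bound covering numbers of the $\ell_1$ ball. Our shortcut is to combine the identity directly with that count. Lemma \ref{basic} is a form of the basic inequality for the Lasso \citep{brt09}, which FWZ also use. Measuring the excess of the noise over the penalty in Euclidean norm is a familiar device; see, for example, \citet{sz13}. For Lasso bounds in expectation in linear regression, see \citet{blt18}.

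\medskip\noindent\textbf{Remark 3.} For $\tau\ge1$, FWZ already correlate one coordinate of large mean with $s-1$ others. Lemma \ref{reduce} perturbs the mean and the covariance together, so that one family covers all $\tau$ and all three terms of Theorem \ref{lower}. The sequence model rates to which it leads are known \citep{cct17,j19}, and the prior with one spike per block is standard \citep{j19}. We include the short proofs.

\subsection{Sparsity one}\label{sec:one}

The constructions behind the logarithmic terms of FWZ for $\tau\ge1$ perturb $s-1$ or $s/2$ coordinates, so they tacitly require $s\ge2$. The bounds themselves need such a restriction.

\begin{prop}\label{one}
Let $s=1$.
\begin{itemize}
\item[(a)] If $\tau=p=\lceil\exp(n^{3/4})\rceil$, then $R_\alpha\lesssim\tau/n$ and $R_\theta\lesssim\tau/\sqrt n$.
\item[(b)] For all $n$, $p$ and $\tau\ge1$, we have $R_\theta\gtrsim\tau/\sqrt n$.
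\end{itemize}
\end{prop}

In the setting of (a), Theorem 2 of FWZ read literally would bound both risks below by a multiple of $\tau n^{-1/4}$; take $c_0=1\wedge c_6^{-1}$ in \eqref{theirs}. This is impossible for large $n$. Part (b) shows that their parametric term does hold for $s=1$ and $\tau\ge1$. Since $\cH(s,\tau)$ increases with $\tau$, Theorem \ref{lower} also extends to $s=1$ and any bounded range of $\tau$, with constants depending on that range.

\section{Proof of the main results}\label{sec:proofs}

Section \ref{sec:tech} gives three lemmas, from which Section \ref{sec:up} deduces Theorem \ref{upper}. Sections \ref{sec:low} and \ref{sec:pone} prove Theorem \ref{lower} and Proposition \ref{one}. Section \ref{sec:ref} states the two quoted inequalities.

\subsection{Technical lemmas}\label{sec:tech}

Fix $(\mu,\Sigma)\in\cH(s,\tau)$.

\begin{lem}\label{fixed}
There is $c_*=c_*(\nu)>0$ such that, for fixed $u,v$ with $\|u\|_\Sigma=\|v\|_\Sigma=1$ and all $z\ge0$,
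\[
\PP\big(|u^T(\hmu-\mu)|>z\big)\le2e^{-c_*nz^2},\qquad
\PP\big(|u^T(\hS-\Sigma)v|>z\big)\le6e^{-c_*n(z^2\wedge z)}.
\]
In particular, both variables have second moment $\lesssim1/n$.
\end{lem}

\begin{proof}
The variables $\xi_i=u^T(x_i-\mu)$ and $\eta_i=v^T(x_i-\mu)$ obey the tail bound \eqref{subg}, so $\PP(|\xi_i\eta_i|\ge z)\le4e^{-z/\nu^2}$. The first claim is Theorem A(i). With bars denoting sample averages,
\[
u^T(\hS-\Sigma)v=\big(\overline{\xi\eta}-\EE\xi_1\eta_1\big)-\bar\xi\,\bar\eta .
\]
Apply Theorem A(ii) to the bracket at level $z/2$, and Theorem A(i) to $\bar\xi$ and $\bar\eta$ at level $\sqrt{z/2}$. Integrating the tails gives the moment bounds.
\end{proof}

\begin{lem}\label{re}
With probability at least $1-6e^{-c_*n/8}$,
\[
u^T\Sigma u\le2u^T\hS u+\frac{96c_U}{c_*}\,\frac{\log p}n\,\|u\|_1^2\qquad\text{for all }u\in\RR^p.
\]
\end{lem}

\begin{proof}
Put $\ell=c_*n/(16\log p)$, so that the coefficient of $\|u\|_1^2$ is $6c_U/\ell$. Since $u^T\Sigma u\le c_U\|u\|_1^2$, we may assume $\ell\ge2$. Then $k=\lfloor\ell\rfloor$ satisfies $k-1\ge\ell/3$.

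Let $\mathcal V$ be the set of sums of $k$ vectors from $\{\pm e_1,\dots,\pm e_p\}$, repetitions allowed. It has at most $(2p)^k\le e^{c_*n/8}$ elements. Put $A=2\hS-\Sigma$. By Lemma \ref{fixed} with $z=1/2$ and a union bound, with the stated probability
\[
0\le v^TAv\le2v^T\Sigma v\qquad\text{for all }v\in\mathcal V.
\]
Fix a sample for which this holds. The choice $v=ke_j$ gives $A_{jj}\le2c_U$.

Given $u$ with $\|u\|_1=1$, let $V$ be the sum of $k$ independent vectors, each equal to $\operatorname{sign}(u_j)e_j$ with probability $|u_j|$. Each summand has mean $u$, and $V\in\mathcal V$. Hence
\begin{equation}\label{maurey}
0\le\EE_V[V^TAV]=k(k-1)\,u^TAu+k\sum_j|u_j|A_{jj}.
\end{equation}
Thus $u^TAu\ge-2c_U/(k-1)\ge-6c_U/\ell$, and the claim follows by homogeneity.
\end{proof}

The third lemma is deterministic. Define
\begin{gather*}
F(\beta)=2\hmu^T\beta-\beta^T\hS\beta,\qquad\Delta=\tilde\alpha-\alpha,\qquad g=\hmu-\hS\alpha,\\
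H=\Big(\sum_j(|g_j|-\lambda/2)_+^2\Big)^{1/2},\qquad W=4\lambda\sqrt s+2H .
\end{gather*}

\begin{lem}\label{basic}
If $\|\alpha\|_2\le\gamma$, then for every sample
\[
\Delta^T\hS\Delta+\lambda\|\Delta\|_1\le W\|\Delta\|_2,\qquad|\tilde\theta-F(\alpha)|\le2W\|\Delta\|_2 .
\]
\end{lem}

\begin{proof}
By \eqref{est}, $\tilde\theta=F(\tilde\alpha)$, and $\tilde\alpha$ maximizes $F-2\lambda\|\cdot\|_1$ over a set containing $\alpha$. Splitting $\Delta$ along the support of $\alpha$ gives $\|\tilde\alpha\|_1-\|\alpha\|_1\ge\|\Delta\|_1-2\sqrt s\|\Delta\|_2$. By Cauchy--Schwarz, $2g^T\Delta\le\lambda\|\Delta\|_1+2H\|\Delta\|_2$. Therefore
\begin{align*}
2\lambda\|\Delta\|_1-4\lambda\sqrt s\|\Delta\|_2\ \le\ \tilde\theta-F(\alpha)&=2g^T\Delta-\Delta^T\hS\Delta\\
&\le\lambda\|\Delta\|_1+2H\|\Delta\|_2-\Delta^T\hS\Delta .
\end{align*}
Comparing the two ends proves the first claim. The left end is at least $-W\|\Delta\|_2$. By the first claim, the right end is at most $2W\|\Delta\|_2$.
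\end{proof}

\subsection{Proof of Theorem \ref{upper}}\label{sec:up}

\begin{proof}
We first show that $\EE W^2\lesssim s\lambda^2$. Write $\lambda=t\nu\lambda_0$, where $\lambda_0=\sqrt{(1+\tau)\log p/n}$. We have
\[
g_j=e_j^T(\hmu-\mu)-e_j^T(\hS-\Sigma)\alpha,\qquad\|e_j\|_\Sigma\le\sqrt{c_U},\qquad\|\alpha\|_\Sigma\le\sqrt\tau .
\]
Apply Lemma \ref{fixed} with $z=a\sqrt{\log p/(4c_Un)}$. Since $\log p\le n$, we obtain $\PP(|g_j|>a\lambda_0)\le8p^{-ca}$ for all $a\ge1$, with $c=c(\nu,c_U)$. Set $t_0=2(1\vee c^{-1})/\nu$. For $t\ge t_0$ and $a\ge0$ it follows that
\[
\PP(|g_j|-\lambda/2>a\lambda_0)\le8p^{-1}2^{-ca}.
\]
Integrating and summing over $j$ gives $\EE H^2\le16\lambda_0^2\int_0^\infty a2^{-ca}\,da\lesssim\lambda^2$. Hence $\EE W^2\lesssim s\lambda^2$.

Both $\alpha$ and $\tilde\alpha$ have norm at most $\gamma$. Thus $\|\Delta\|_2\le2\gamma$, and Lemma \ref{basic} gives $\|\Delta\|_1\le2\gamma W/\lambda$. On the event of Lemma \ref{re}, therefore,
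\[
c_L\|\Delta\|_2^2\le2W\|\Delta\|_2+C\,\frac{\gamma^2\log p}{n\lambda^2}\,W^2 .
\]
The fraction equals $4\tau/\{c_Lt^2\nu^2(1+\tau)\}\le1/c_L$, so $\|\Delta\|_2\lesssim W$ on this event. Using $\|\Delta\|_2\le2\gamma$ on its complement, we get
\[
\EE\|\Delta\|_2^2\lesssim s\lambda^2+\tau e^{-c_*n/8}\lesssim s\lambda^2+\tau/n\lesssim s\lambda^2 .
\]
This is the first bound. For the second, note that $F(\alpha)-\theta=2\alpha^T(\hmu-\mu)-\alpha^T(\hS-\Sigma)\alpha$. Lemma \ref{basic}, Cauchy--Schwarz and Lemma \ref{fixed} yield
\[
\EE|\tilde\theta-\theta|\le2\big(\EE W^2\cdot\EE\|\Delta\|_2^2\big)^{1/2}+\EE|F(\alpha)-\theta|\lesssim s\lambda^2+\frac{\sqrt\tau+\tau}{\sqrt n}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{lower}}\label{sec:low}

\subsubsection{Reduction to the sequence model}

Consider a single observation
\begin{equation}\label{seq}
Y\sim N(b,\sigma^2I_d),\qquad\|b\|_0\le k,\quad\|b\|_2\le r .
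\end{equation}
In this model, let $M_1$ be the minimax risk for $\|b\|_2^2$ under absolute loss, and $M_2$ the minimax risk for $b$ under squared Euclidean loss.

\begin{lem}\label{reduce}
Suppose $s\ge2$ or $\tau\le1$. There are parameters with
\begin{equation}\label{par}
s/2\le k\le s,\qquad d/k\ge p/s,\qquad r^2\asymp\tau,\qquad\sigma^2\asymp(1+\tau)/n
\end{equation}
for which $R_\theta\gtrsim M_1$ and $R_\alpha\gtrsim M_2$.
\end{lem}

\begin{proof}
Define $\kappa>0$ and $\epsilon\in(0,1)$ by $\kappa(1-\epsilon)=\sqrt{c_L}$ and $\kappa(1+\epsilon)=\sqrt{c_U}$. If $s=1$ and $\tau\le1$, take $x\sim N(\kappa b,\kappa^2I_p)$. Then $\theta=\|b\|_2^2$, $\alpha=b/\kappa$, and the sufficient statistic $\hmu/\kappa$ follows \eqref{seq} with $(d,k,r^2,\sigma^2)=(p,1,\tau,1/n)$.

Now let $s\ge2$, with $\tau$ arbitrary. Put
\[
m=\sqrt{\tau/2},\qquad d=p-1,\qquad k=s-1,\qquad r=\epsilon m,\qquad\sigma^2=\frac{1+m^2}{2n}.
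\]
For $b$ as in \eqref{seq} and independent $\xi\sim N(0,1)$, $\zeta\sim N(0,I_d)$, let
\begin{equation}\label{shear}
x=\kappa T\begin{pmatrix}m+\xi\\ b+\zeta\end{pmatrix},\qquad
T=\begin{pmatrix}1&0\\-w&I_d\end{pmatrix},\qquad w=\frac{mb}{1+m^2}.
\end{equation}
The operator norm of $T-I_p$ is $\|w\|_2\le\epsilon$, so the eigenvalues of $\Sigma=\kappa^2TT^T$ lie in $[c_L,c_U]$. Moreover,
\begin{equation}\label{targets}
\theta=m^2+\|b\|_2^2\le\tau,\qquad\alpha=\frac1\kappa\begin{pmatrix}m+w^Tb\\ b\end{pmatrix}.
\end{equation}
Thus $(\mu,\Sigma)\in\cH(s,\tau)$.

The last $d$ coordinates of $x/\kappa$ are $\frac{1-m\xi}{1+m^2}\,b+\zeta$. For a sample of size $n$, define $\phi\in\RR^n$ by $\phi_i=(1-m\xi_i)/(1+m^2)$. The data matrix divided by $\kappa$ then has first column $(m+\xi_i)_{i\le n}$. Given that column, the other columns are independent with laws $N(b_j\phi,I_n)$. Since $\EE\phi_i^2=1/(1+m^2)$, Markov's inequality shows that the event $\mathcal E=\{\sigma^2\|\phi\|_2^2\le1\}$ has probability at least $1/2$.

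From $Y$ we can simulate the sample conditioned on $\mathcal E$, without knowing $b$. Draw $(\xi_i)_{i\le n}$ from its law given $\mathcal E$, draw independent $G_1,\dots,G_d\sim N(0,I_n)$, and form the columns
\[
Y_j\phi+(I_n-\sigma^2\phi\phi^T)^{1/2}G_j,\qquad j=1,\dots,d .
\]
Given the $\xi_i$, they are independent with laws $N(b_j\phi,I_n)$, as required.

Apply arbitrary estimators $\hat\theta$ and $\hat\alpha$ to the simulated sample. In view of \eqref{targets}, estimate $\|b\|_2^2$ by $\hat\theta-m^2$, and $b$ by the last $d$ coordinates of $\kappa\hat\alpha$. Conditioning on $\mathcal E$ at most doubles an expected loss. By Jensen's inequality, averaging the estimators over the auxiliary randomness does not increase their risks. Hence $M_1\le2R_\theta$ and $M_2\le2\kappa^2R_\alpha$.
\end{proof}

It remains to bound $M_1$ and $M_2$. If $L_b$ is the likelihood ratio of $N(b,\sigma^2I_d)$ to $N(b_0,\sigma^2I_d)$, the Gaussian moment generating function gives
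\begin{equation}\label{lr}
\EE_{b_0}[L_bL_{b'}]=\exp\{(b-b_0)^T(b'-b_0)/\sigma^2\}.
\end{equation}
Choose $k$ disjoint blocks of $q=\lfloor d/k\rfloor$ coordinates. Under the prior $\pi_h$, one uniformly chosen coordinate of $b$ in each block equals $h>0$, independently across blocks, and all other coordinates vanish. This prior respects \eqref{seq} whenever $kh^2\le r^2$.

\subsubsection{Lower bound for $R_\theta$}

We use Le Cam's argument. Suppose a functional equals $f_0$ under $P_0$, and equals $f_1$ under every component of a mixture $P_1$. Let $L=dP_1/dP_0$. Cauchy--Schwarz gives $1=(\EE_0L)^2\le\EE_0[1\wedge L]\cdot\EE_0[L+L^2]$. So every estimator $\hat f$ satisfies
\begin{equation}\label{lecam}
\EE_0|\hat f-f_0|+\EE_1|\hat f-f_1|\ge|f_1-f_0|\,\EE_0[1\wedge L]\ge\frac{|f_1-f_0|}{1+\EE_0L^2}.
\end{equation}

First compare $b_0=re_1$ with $b=(r-(r\wedge\sigma))e_1$. The values of $\|b\|_2^2$ differ by at least $r(r\wedge\sigma)$, and $\EE_0L^2\le e$ by \eqref{lr}. Thus, by \eqref{par},
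\[
M_1\gtrsim r^2\wedge r\sigma\asymp\tau\wedge\frac{\tau+\sqrt\tau}{\sqrt n}.
\]

Next compare $b_0=0$ with $b\sim\pi_h$, where $h^2=(r^2/k)\wedge\sigma^2\log(1+q/k)$. Two independent draws from $\pi_h$ agree on a given block with probability $1/q$, so \eqref{lr} gives
\[
\EE_0L^2=\Big(1+\frac{e^{h^2/\sigma^2}-1}q\Big)^k\le\Big(1+\frac1k\Big)^k\le e .
\]
Since $q/k\ge p/(2s^2)$, we conclude that
\[
M_1\gtrsim kh^2\gtrsim\tau\wedge\frac{(1+\tau)s\log(1+p/s^2)}n .
\]
Averaging the two bounds and applying Lemma \ref{reduce} proves part (b).

\subsubsection{Lower bound for $R_\alpha$}

As $p\ge2s$, we have $q\ge\lfloor p/s\rfloor\ge2\vee\sqrt{p/s}$. Use $\pi_h$ with $h^2=(r^2/k)\wedge\frac12\sigma^2\log q$. Fix an estimator $\hat b$ and a block, and condition on the entries of $b$ outside that block. Let $J$ be the position of the spike in the block, and $\hat J$ the position of a largest entry of $\hat b$ there. Let $b_0$ be $b$ with this spike removed, and write $L_j=L_{b_0+he_j}$ for $j$ in the block. By \eqref{lr},
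\[
\PP(\hat J=J)=\frac1q\,\EE_{b_0}L_{\hat J}\le\frac1q\Big(\sum_j\EE_{b_0}L_j^2\Big)^{1/2}=\Big(\frac{e^{h^2/\sigma^2}}q\Big)^{1/2}\le2^{-1/4}.
\]
If $\hat J\ne J$, the squared error on the block is at least $(h-\hat b_J)^2+\hat b_{\hat J}^2\ge h^2/2$, because $\hat b_{\hat J}\ge\hat b_J$. Summing over the blocks,
\[
M_2\ge\tfrac12(1-2^{-1/4})\,kh^2\gtrsim\tau\wedge\frac{(1+\tau)s\log(p/s)}n .
\]
With Lemma \ref{reduce}, this proves part (a).\qed

\subsection{Proof of Proposition \ref{one}}\label{sec:pone}

\begin{proof}
Part (a). Write $\alpha=ae_j$. Then $\mu_i=a\Sigma_{ij}$ for all $i$, so $a=\mu_j/\Sigma_{jj}$ and $\theta=\mu_j^2/\Sigma_{jj}$. For $i\ne j$ we have $\Sigma_{jj}-\Sigma_{ij}^2/\Sigma_{ii}=\min_z\|e_j-ze_i\|_\Sigma^2\ge c_L$, whence
\begin{equation}\label{gap}
\mu_i^2/\Sigma_{ii}\le(1-c_L/c_U)\,\theta .
\end{equation}
Let $v_i$ be the point of $[c_L,c_U]$ nearest to $\hS_{ii}$, and let $J$ maximize $|\hmu_i|/\sqrt{v_i}$ over $i$. Set $\hat\alpha=(\hmu_J/v_J)e_J$ and $\hat\theta=\hmu_J^2/v_J$. With $D=\|\hmu-\mu\|_2$, both losses are always $\lesssim\theta+D^2$, and $\EE D^2\le c_Up/n$.

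By Lemma \ref{fixed}, outside an event of probability at most $6pe^{-cn}$, all ratios $v_i/\Sigma_{ii}$ are close enough to one for \eqref{gap} to give
\[
|\mu_j|/\sqrt{v_j}-|\mu_i|/\sqrt{v_i}\gtrsim\sqrt\theta\qquad(i\ne j).
\]
In that case $J\ne j$ forces $\theta\lesssim D^2$. So the event $\{J\ne j\}$ contributes $\lesssim\tau pe^{-cn}+p/n\lesssim\tau/n$ to either risk.

On $\{J=j\}$, put $D_1=|\hmu_j-\mu_j|$ and $D_2=|\hS_{jj}-\Sigma_{jj}|$. Then
\[
\|\hat\alpha-\alpha\|_2^2\lesssim D_1^2+\tau D_2^2,\qquad|\hat\theta-\theta|\lesssim D_1^2+\sqrt\tau D_1+\tau D_2 .
\]
Lemma \ref{fixed} gives $\EE D_1^2+\EE D_2^2\lesssim1/n$, which proves (a).

Part (b). Take Gaussian data with $\mu=\sqrt{c_L\tau}\,e_1$. Compare $\Sigma=c_UI_p$ with $\Sigma=c_U(I_p-\eta e_1e_1^T)$, where $\eta=(1-c_L/c_U)/\sqrt{2n}$. Both pairs lie in $\cH(1,\tau)$, and their values of $\theta$ differ by at least $\eta\tau c_L/c_U$. A one-dimensional Gaussian integral gives $\EE_0L^2=(1-\eta^2)^{-n/2}\le\sqrt2$. Now apply \eqref{lecam}.
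\end{proof}

\subsection{Reference material}\label{sec:ref}

\begin{thmA}
For each $K>0$ there is $c=c(K)>0$ such that the following holds for i.i.d.\ real variables $\xi_1,\dots,\xi_n$ with average $\bar\xi$.
\begin{itemize}
\item[(i)] (Hoeffding.) If $\PP(|\xi_1|\ge z)\le2e^{-z^2/K}$ for all $z\ge0$, then $\PP(|\bar\xi-\EE\xi_1|\ge z)\le2e^{-cnz^2}$ for all $z\ge0$.
\item[(ii)] (Bernstein.) If $\PP(|\xi_1|\ge z)\le4e^{-z/K}$ for all $z\ge0$, then $\PP(|\bar\xi-\EE\xi_1|\ge z)\le2e^{-cn(z^2\wedge z)}$ for all $z\ge0$.
\end{itemize}
\end{thmA}

These are Theorems 2.6.2 and 2.8.1 of \citet{v18}, applied to the centered variables.

\end{document}
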